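\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\mathrm{pa}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Range}{Range}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Exact identification and efficient estimation of longitudinal causal effects under self-censoring, without a shadow-variable exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In health records, covariates are seen only at visits, and visits depend on those same covariates. D\'iaz (2026) identifies the effects of longitudinal modified treatment policies in this setting by assuming that the previous treatment is a shadow variable and imposing a sufficient range condition. We show that in the full-history model of that paper the shadow-variable exclusion can be dropped, because the record that follows a missed visit already carries information about the missed covariates. Under positivity, the full-data laws compatible with the observed law correspond exactly to the solutions of separate linear equations, one for each time. This yields necessary and sufficient conditions for identification and for pathwise differentiability, with or without exclusion or Markov restrictions. Without Markov restrictions it also yields a recursion for sharp bounds and an explicit list of all gradients. With finitely many treatments, continuous covariates and one period of follow-up after the outcome, the effect is generically identified with no exclusion, whereas the earlier range condition generically fails even when the exclusion holds. We characterize the efficient influence function, which was left open, and attain the efficiency bound from a preliminary estimator of the full-data law with uniform relative error $o_p(n^{-1/4})$. For finite state spaces we construct such a preliminary estimator.
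\end{abstract}

\section{Introduction}

The g-formula \citep{robins1986} and its extension to modified treatment policies \citep{diaz2023} require the time-varying confounders to be measured. In electronic health records they are measured only when the patient comes to a visit, and patients come because of their current health. Confounders and outcomes are then missing not at random, in a nonmonotone pattern.

\citet{diaz2026} treats this problem in two settings, according to whether the observed history or the full latent history controls confounding. The main results, Theorems 2--5 of that paper, identify the counterfactual mean and give a gradient. They rest on two conditions. The first is a shadow-variable exclusion: the previous treatment has no direct bearing on whether the next visit occurs. The second is that a certain loading lies in the range of an adjoint operator. The exclusion fails whenever a prescription itself triggers a follow-up appointment. The range condition asks the treatment to vary about as richly as the covariates, and it fails, apart from degenerate cases, when the treatment has no effect on them. That paper does not establish necessity of its conditions, and it leaves the tangent space and efficient estimation open.

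We start from another assumption of the full-history model, namely that a visit affects later variables only through the treatment. Consider a patient who misses a visit and a patient who attends but has no change of treatment. If the two have the same latent history, their later records have the same law. The later record of the first patient is therefore informative about the missed covariates. The bridge equations of \citet{diaz2026} do not use this information.

Using later variables to learn about earlier missing values is an established idea. It appears for categorical longitudinal outcomes in \citet{ma2003}, and for missing confounders in \citet{yang2019}. \citet{sun2025} work with future-independent missingness in dynamic regimes, \citet{wei2026} use the next state as a shadow variable for a missing reward, and \citet{wang2026} study identification in competing graphs for sequential outcomes. Closest in mechanism is \citet{li2023self}, who use incomplete outcomes as shadow variables for one another. They assume completeness, and that each response indicator is conditionally independent of the other outcomes. For a single missing outcome, \citet{miao2024} develop efficiency theory, and \citet{li2023mean} give a necessary and sufficient identification condition and a range condition necessary for root-$n$ estimation; see also \citet{severini2012}. \citet{chen2026} obtain sharp bounds in that problem by linear programming. Backward recursion over a product of sets of transition kernels comes from robust dynamic programming \citep{iyengar2005}, and \citet{alvarez2026} use dynamic programming for sharp bounds under unmeasured confounding.

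Our results go beyond this work in four ways. First, we determine all the full-data laws compatible with the observed law (Theorem~\ref{thm:fiber}). A visit pattern with several missed visits imposes an equation that is multilinear in the unknown visit odds, and there are exponentially many patterns. We prove that the whole system is equivalent to one linear equation for each time. Second, we obtain necessary and sufficient conditions for identification and for pathwise differentiability, and sharp bounds when identification fails (Theorems~\ref{thm:id}--\ref{thm:diff}). The exclusion becomes optional. Third, we show that the gain is large. Our condition is generic in settings where the earlier one generically fails (Proposition~\ref{prop:generic}), and where both hold the variance of the earlier gradient can exceed the efficiency bound by an arbitrary factor (Example~\ref{ex:null}). Fourth, we give an efficient estimator (Theorem~\ref{thm:est}), which also covers the observed-history setting.

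The necessity statements use stronger positivity than the identification theorems of \citet{diaz2026}. We bound the visit probabilities away from zero and one, and we require that a visit can leave the treatment unchanged. The gains in identification concern the full-history setting only.

The main argument has two steps. We first exchange a missed visit for an attended visit at which the treatment is continued. We then reveal the missed covariates one at a time in chronological order, and show that the likelihood ratio between two solutions of our equations is a martingale in this filtration. The same calculation bounds the observed-data scores and proves the necessity of the range condition. All proofs are in the appendix.

\section{Observed data and causal model}\label{sec:model}

Let $N=\tau+1$. At each time $s=1,\ldots,N$ there are covariates $C_s$, a visit indicator $R_s$ and a treatment $A_s$, with values in standard Borel spaces. We have $R_1=1$, and $A_N$ is a constant. Let $L_s$ equal $C_s$ if $R_s=1$ and a dummy value otherwise. We observe $n$ independent copies of $O=(O_1,\ldots,O_N)\sim P$, where $O_s=(R_s,L_s,A_s)$. Bars denote histories, and $Q$ denotes the law of the full data $Z=(\bar C_N,\bar R_N,\bar A_N)$. Put
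\[
X_s=(C_1,A_1,\ldots,C_{s-1},A_{s-1}),\quad F_s=(X_s,C_s),\quad J_s=\prod_{j\le s}R_j,\quad W_s=(O_{s+1},\ldots,O_N).
\]
We call $W_s$ the \emph{later record}. It is always observed, whatever visits it shows to have been missed. The outcome is $Y=h(C_{t+1})$, for a fixed $1\le t\le\tau$ and a bounded function $h$.

We treat a family of models at once. Fix $k\in\{1,2,\ldots,\infty\}$, let $F_s^{(k)}$ be the part of $F_s$ from $C_{(s-k+1)\vee1}$ onward, and let $X_s^{(k)}=(F_{s-1}^{(k)},A_{s-1})$. For $s\ge2$, fix a subvector $V_s$ of $(X_s^{(k)},C_s)$ and a known continuation rule $\alpha_s=\alpha_s(C_1,\bar A_{s-1})$, with $\alpha_N=A_N$.

\begin{assumption}[Full-history model]\label{ass:model}
At baseline, $C_1\sim p_1$ and $A_1\sim g_1(\cdot\mid C_1)$. For $s\ge2$, given $(\bar R_{s-1},X_s)$, the variables at time $s$ are drawn in the order
\[
C_s\sim p_s(\cdot\mid X_s^{(k)}),\qquad R_s\sim\mathrm{Bernoulli}\{\pi_s(V_s)\},\qquad
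\begin{cases}A_s\sim g_s(\cdot\mid F_s^{(k)})&\text{if }R_s=1,\\ A_s=\alpha_s&\text{if }R_s=0.\end{cases}
\]
The kernels $p_s,\pi_s,g_s$ are unknown.
\end{assumption}

We call the case $k=\infty$, $V_s=F_s$ the \emph{unrestricted model}. In it a visit may depend on all current and past covariates and on all past treatments. It follows from Assumptions 8--10 of \citet{diaz2026}, by Lemma 4 of that paper and its proof. These assumptions are sequential randomization given $F_s$, no effect of past visits except through treatment, and known treatment at missed visits. The last two force $\alpha_s$ to have the form above: it cannot vary with $\bar R_{s-1}$, so it can be evaluated with all follow-up visits missed. Conversely, every law in Assumption~\ref{ass:model} arises from such a structural model with independent errors.

Adding the exclusion and Markov restrictions of that paper (its Assumptions 12 and 14) gives the case $V_s=(F_{s-1}^{(k)},C_s)$, which we call the \emph{shadow model}.

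\section{Causal effects under full-history adjustment}

At a visit, the policy replaces $A_s$ by $d_s(A_s,F_s)$. Let $g_s^1(\cdot\mid F_s)$ be the image of $g_s$ under this map. At a missed visit, it draws the treatment from a known kernel $g_s^0(\cdot\mid X_s)$, such as the point mass at $\alpha_s$ or a randomized continuation rule. Visits are not intervened on. By the g-formula \citep[Lemma 7]{diaz2026}, the counterfactual mean is, with $\pi_1=1$,
\begin{equation}\label{eq:target}
\theta(Q)=\int h(c_{t+1})\,p_{t+1}(dc_{t+1}\mid x_{t+1})\prod_{s=1}^t\{\pi_sg_s^1+(1-\pi_s)g_s^0\}(da_s\mid f_s)\,p_s(dc_s\mid x_s).
\end{equation}

\subsection{Identification assumptions}

\begin{assumption}[Positivity]\label{ass:pos}
There is an $\eta>0$, which may depend on $Q$, such that almost surely
\begin{enumerate}
\item[(i)] $\eta\le\pi_s\le1-\eta$ for $s\ge2$;
\item[(ii)] $\omega_s^r:=dg_s^r/dg_s$ exists and is at most $1/\eta$, for $s\le t$ and $r=0,1$, where $g_1^0:=0$;
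\item[(iii)] $g_s(\{\alpha_s\}\mid F_s^{(k)})\ge\eta$ for $s\ge2$.
\end{enumerate}
\end{assumption}

Part (iii) says that a visit can leave the treatment as it would have been without the visit. It allows a continuous dose with an atom at ``no change''. For $s\le t$ it follows from (ii) if the policy does not interfere at missed visits. We explain after Theorem~\ref{thm:diff} what remains true without it.

Let $\mathcal M$ be the set of laws satisfying Assumptions~\ref{ass:model} and~\ref{ass:pos}. A law in $\mathcal M$ is \emph{compatible} if it induces the observed law $P$, and we assume throughout that one exists. The parameter is \emph{identified at $P$} if it takes the same value at all compatible laws.

\subsection{Identification}

For $s\ge2$ define
\[
\gamma_s^Q=\frac{1-\pi_s}{\pi_s},\qquad \kappa_s=\frac{\one(A_s=\alpha_s)}{g_s(\{\alpha_s\}\mid F_s^{(k)})}.
\]
The bridge of \citet{diaz2026} is $\beta_{s-1}=1+\gamma_s$. The kernel $g_s$ is the law of $A_s$ given $J_s=1$ and $F_s$, so $P$ determines $\kappa_s$ and $\omega_s^r$. Our bridge equation is
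\begin{equation}\label{eq:bridge}
\E\{R_s\kappa_s\gamma_s(V_s)-(1-R_s)\mid J_{s-1}=1,X_s,W_s\}=0.
\end{equation}
Averaging it over $W_s$ gives the earlier bridge equation. Let $\Gamma_s$ be the set of solutions of \eqref{eq:bridge} that are bounded away from zero and infinity, up to equality almost surely on $\{J_s=1\}$. Let $\Gamma=\Gamma_2\times\cdots\times\Gamma_N$. With the conventions $\gamma_1=0$, $\omega_{t+1}^0=\omega_{t+1}^1=1$ and $\Omega_0=1$, put
\[
\Omega_s=\prod_{j\le s}R_j(\omega_j^1+\gamma_j\omega_j^0),\qquad \Theta(\gamma)=\E(\Omega_{t+1}Y).
\]
Both $\Gamma$ and $\Theta$ depend only on $P$.

\begin{theorem}[Compatible laws]\label{thm:fiber}
The map $Q\mapsto\gamma^Q=(\gamma_2^Q,\ldots,\gamma_N^Q)$ is a bijection from the set of compatible laws onto $\Gamma$, and $\theta(Q)=\Theta(\gamma^Q)$. In particular, the identified set is $\Theta(\Gamma)$.
\end{theorem}

The main content is surjectivity. Solutions chosen separately at each time always fit together into a law that reproduces $P$ on every visit pattern.

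To decide when $\Theta$ is constant on $\Gamma$, we use the sequential regressions of \citet{diaz2026}. Given $\gamma$, set $m_{t+1}=\nu_{t+1}=Y$ and $q_{t+1}=R_{t+1}(1+\gamma_{t+1})Y$. For $s=t,\ldots,1$, set
\begin{gather*}
m_s(F_s,A_s)=\E(q_{s+1}\mid J_s=1,F_s,A_s),\qquad \nu_s(F_s)=\int m_s(F_s,a)\,g_s^0(da\mid X_s),\\
q_s=R_s\big[m_s\{F_s,d_s(A_s,F_s)\}+\gamma_s\nu_s\big].
\end{gather*}
The loading at time $s\ge2$ is
\[
\phi_s^\gamma(V_s)=\E(\Omega_{s-1}\nu_s\mid J_s=1,V_s),
\]
where $\Omega_{s-1}\nu_s$ is read as zero for $s>t+1$. Define the finite measure $d\mu_s=J_s\kappa_s\,dP$. For functions $b(V_s)$ and $u(X_s,W_s)$ in $L^2(\mu_s)$, define the mutually adjoint operators
\[
T_sb=\E_{\mu_s}(b\mid X_s,W_s),\qquad T_s^\star u=\E_{\mu_s}(u\mid V_s)=\E(\kappa_su\mid J_s=1,V_s).
\]

\begin{theorem}[Necessary and sufficient condition for identification]\label{thm:id}
The parameter $\theta$ is identified at $P$ if and only if, for every $\gamma\in\Gamma$ and $2\le s\le t+1$,
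\begin{equation}\label{eq:closure}
\phi_s^\gamma\ \text{ belongs to the $L^1(\mu_s)$-closure of }\Range(T_s^\star).
\end{equation}
In that case $\theta=\Theta(\gamma)=\E(q_1)$ for every $\gamma\in\Gamma$. In the unrestricted model it is enough that \eqref{eq:closure} hold, for all these $s$, at one $\gamma\in\Gamma$.
\end{theorem}

For $k=\infty$, the earlier range condition \citep[Assumption 15]{diaz2026} requires $\phi_s^\gamma=T_s^\star\lambda_s$ with $\lambda_s$ a function of $X_s$ alone. The next result measures what is gained by letting $\lambda_s$ depend on the later record.

\begin{proposition}[Generic identification]\label{prop:generic}
Let $k=\infty$ and $t<\tau$, and let the treatments take finitely many values. Fix kernels $\pi_s,g_s$ satisfying Assumption~\ref{ass:pos} at every history. Consider two cases.
\begin{enumerate}
\item[(a)] Each $C_s$ takes $M$ values. ``Generically'' means for Lebesgue-almost every $(p_1,\ldots,p_N)$.
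\item[(b)] Each $C_s$ lies in $[0,1]^d$, and $(p_1,\ldots,p_N)$ ranges over conditional Lebesgue densities with values in $[1/M,M]$, where $M>1$. ``Generically'' means on a dense $G_\delta$ set for the $L^1$ metric.
\end{enumerate}
Generically, $T_2,\ldots,T_\tau$ are injective on bounded functions and $\theta$ is identified, even in the unrestricted model.

Suppose also that the $\pi_s$ obey the shadow model, that $h$ is not almost everywhere constant, and in case (a) that $A_t$ takes fewer than $M$ values. Then Assumption 15 of \citet{diaz2026} generically fails.
\end{proposition}

\begin{example}[Sustained treatment in an autoregression]\label{ex:ar}
Let $t<\tau$. For $s\le\tau$ let $A_s$ be binary, with $\alpha_s=A_{s-1}$. The policy treats at baseline and at every visit, and continues treatment at missed visits. Suppose that the covariates are bounded vectors with
\[
\E(C_{s+1}\mid X_{s+1})=\rho_s(\bar A_s)+\sum_{j\le s}B_{sj}C_j,\qquad B_{ss}\text{ invertible}.
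\]
Subject to positivity, let $g_s$ be arbitrary and let $\pi_s$ be any function of $(\bar A_{s-1},C_s)$. Thus missed covariates confound, and treatment affects visits directly. Where $\Omega_{s-1}>0$ all past treatments equal one, and $\nu_s$ is affine in $\bar C_s$. For $2\le s\le t+1$ put
\[
\widetilde C_s=B_{ss}^{-1}\Big\{C_{s+1}-\rho_s(\bar1)-\sum_{j<s}B_{sj}C_j\Big\},\qquad
\lambda_s=\Omega_{s-1}\frac{R_{s+1}\,\nu_s(X_s,\widetilde C_s)}{\pi_{s+1}(\bar1,C_{s+1})}.
\]
Then $\E(\lambda_s\mid J_s=1,F_s,A_s=\alpha_s)=\Omega_{s-1}\nu_s$, so $T_s^\star\lambda_s=\phi_s^{\gamma^Q}$. Hence $\theta$ is identified in the unrestricted model, without knowledge that the law has this form. By Theorem~\ref{thm:diff} below, its efficiency bound is finite.
\end{example}

When \eqref{eq:closure} fails, the product structure of $\Gamma$ gives sharp bounds.

\begin{theorem}[Sharp bounds]\label{thm:bounds}
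The identified set $\Theta(\Gamma)$ is a point or an open interval. For $k=\infty$, its upper endpoint is given as follows.
\begin{enumerate}
\item[(a)] In the unrestricted model it is $\E(\omega_1^1m_1^+)$, where $m_{t+1}^+=Y$ and
\[
m_s^+=\esssup_{\gamma\in\Gamma_{s+1}}\E\{R_{s+1}(\omega_{s+1}^1+\gamma\omega_{s+1}^0)m_{s+1}^+\mid J_s=1,F_s,A_s\}.
\]
\item[(b)] In the shadow model it is $\E\{U_1(0)\}$, where, for bounded functions $z\ge0$ of the current history, $U_{t+1}(z)=(1+z)Y$ and
\[
U_s(z)=\esssup_{\gamma\in\Gamma_{s+1}}\E\{(\omega_s^1+z\omega_s^0)R_{s+1}U_{s+1}(\gamma)\mid J_s=1,F_s\}.
\]
\end{enumerate}
The lower endpoint is obtained by using essential infima.
\end{theorem}

For finite state spaces, each step in (a) is a linear program.

\subsection{Semiparametric estimation theory}

Fix a compatible $Q$ and evaluate all quantities at $\gamma=\gamma^Q$. A \emph{submodel} is a path $Q_\varepsilon\in\mathcal M$ with $dQ_\varepsilon/dQ=1+\varepsilon S+O(\varepsilon^2)$ uniformly, for a bounded score $S$. A \emph{gradient} is a mean-zero $D(O)\in L^2(P)$ such that $\partial_\varepsilon\theta(Q_\varepsilon)|_{\varepsilon=0}=\E(DS)$ along every submodel. The parameter is \emph{pathwise differentiable at $Q$} if a gradient exists.

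The gradient $D^*$ of least norm is the efficient influence function. It lies in the observed-data tangent space, which is the closure of $\{\E(S\mid O)\}$. Its variance bounds the asymptotic variance of regular estimators from below, and if no gradient exists then no estimator is regular \citep[Theorems 25.20 and 25.32]{vdv1998}. These notions refer to paths through $Q$. When bridges are not unique, regularity along all observed-data paths is a stronger requirement and can fail \citep{graham2026}.

For $u(X_s,W_s)\in L^2(\mu_s)$, write $u^\circ(F_s)=\E(u\mid J_s=1,F_s,A_s=\alpha_s)$. Define
\begin{align*}
D^{\mathrm{seq}}&=q_1-\theta(Q)+\sum_{s=1}^t\Omega_s(q_{s+1}-m_s),\\
D_s^{\mathrm{br}}(u)&=J_{s-1}\big[(1-R_s)u-R_s\gamma_s\{\kappa_s(u-u^\circ)+u^\circ\}\big],\\
D_\lambda&=D^{\mathrm{seq}}+\sum_{s=2}^ND_s^{\mathrm{br}}(\lambda_s).
\end{align*}

\begin{theorem}[Pathwise differentiability and efficiency]\label{thm:diff}
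\leavevmode
\begin{enumerate}
\item[(a)] The parameter $\theta$ is pathwise differentiable at $Q$ if and only if $\phi_s\in\Range(T_s^\star)$ for $2\le s\le t+1$. In that case $D_\lambda$ is a gradient for every solution of
\begin{equation}\label{eq:adjoint}
T_s^\star\lambda_s=\phi_s,\qquad s=2,\ldots,N.
\end{equation}
\item[(b)] If $k=\infty$, every gradient equals $D_\lambda$ for exactly one solution of \eqref{eq:adjoint}. Hence the efficiency bound is the minimum of $\E(D_\lambda^2)$ subject to \eqref{eq:adjoint}, and $D^*$ is the minimizing $D_\lambda$. The orthogonal complement of the observed-data tangent space among mean-zero functions is
\[
\Big\{\sum_{s=2}^ND_s^{\mathrm{br}}(u_s):T_s^\star u_s=0\text{ for all }s\Big\}.
\]
\end{enumerate}
\end{theorem}

The sufficient parts of Theorems~\ref{thm:id} and~\ref{thm:diff}(a) extend to models in which Assumption~\ref{ass:pos}(iii) is dropped at some times. At those times, replace $W_s$ by a constant, $\kappa_s$ by one and $u^\circ$ by $u$ (Appendix~\ref{app:diff}). Making this replacement at every time, in the shadow model with $k=\infty$, returns the identifying formula and the gradient in Theorems 4 and 5 of \citet{diaz2026}.

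\begin{example}[A small or null treatment effect]\label{ex:null}
Take the shadow model with $\tau=2$ and $t=1$, with $C_1$ and $A_2$ constant. Let $A_1$ be a fair coin, and let $C_2$ be binary with mean $1/2+\delta A_1$ given $A_1$, where $|\delta|\le1/4$. Let $C_3$ equal $C_2$ with probability $3/4$ and $1-C_2$ otherwise. Let the unknown visit probabilities equal $1/2$, and take $d_1=1$ and $Y=C_2$.

A solution of \eqref{eq:adjoint} at $s=2$ that depends only on $A_1$ must satisfy
\[
2\delta\lambda(1)=1+2\delta,\qquad \lambda(0)=-(1-2\delta)\lambda(1).
\]
There is none at $\delta=0$. As $\delta\to0$, the gradient of \citet{diaz2026} is $\lambda(A_1)(1-2R_2)+O(1)$, so its variance is asymptotic to $1/(4\delta^2)$. On the other hand, $\lambda_2=2A_1R_3(4C_3-1)$ and $\lambda_3=0$ solve \eqref{eq:adjoint} for every $\delta$, since $\lambda_2^\circ=2A_1C_2=\Omega_1Y$. The efficiency bound is therefore bounded uniformly in $\delta$, including at $\delta=0$.
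\end{example}

The bias of the estimated gradient has an exact form. Take bounded working functions $\widehat\omega_s^r,\widehat\gamma_s,\widehat m_s$, and a bounded $\widehat\kappa_s(F_s,A_s)$ that vanishes unless $A_s=\alpha_s$. Take square-integrable working functions $u_s(X_s,W_s)$ and $\widetilde u_s(F_s)$ for $\lambda_s$ and $\lambda_s^\circ$. Build $\widehat\Omega_s,\widehat\nu_s,\widehat q_s$ from these, and let $\widehat\Psi$ be the resulting version of $D_\lambda+\theta(Q)$.

\begin{proposition}[Second-order remainder]\label{prop:rem}
For any such working functions,
\begin{align*}
\E(\widehat\Psi)-\theta(Q)
={}&\sum_{s=1}^t\E\big[\widehat\Omega_{s-1}R_s\{\omega_s^1-\widehat\omega_s^1+\widehat\gamma_s(\omega_s^0-\widehat\omega_s^0)\}(\widehat m_s-m_s)\big]\\
&+\sum_{s=2}^N\E\{J_s(\widehat\gamma_s-\gamma_s)(\widehat\Omega_{s-1}\nu_s-u_s^\circ)\}
+\sum_{s=2}^N\E\{J_s\widehat\gamma_s(\widehat\kappa_s-\kappa_s)(\widetilde u_s-u_s^\circ)\}.
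\end{align*}
\end{proposition}

Under \eqref{eq:adjoint}, the last factor in the second sum can be replaced by $(\widehat\Omega_{s-1}-\Omega_{s-1})\nu_s-T_s^\star(u_s-\lambda_s)$. Every term is then a product of two errors.

\subsection{Estimators}\label{sec:est}

For estimation we use a description of the gradients that holds for every $k$. Let $A_s'$ equal $A_s$ if $R_s=1$ and a dummy value otherwise. List in time order the pairs $(Z_j;\pa_j)$ given by
\[
(C_s;X_s^{(k)}),\qquad (R_s;V_s),\qquad (A_s';R_s,F_s^{(k)}),
\]
omitting $R_1$. Define
\[
\Pi_Q\xi=\sum_j\{\E_Q(\xi\mid Z_j,\pa_j)-\E_Q(\xi\mid\pa_j)\},\qquad
\psi_Q=D^{\mathrm{seq}}+\sum_{s=2}^{t+1}\Omega_{s-1}\nu_s(1-R_s-R_s\gamma_s).
\]
Here $\Pi_Q$ is the projection on the full-data tangent space, and $\psi_Q$ is a bounded function of the full data. By Lemma~\ref{lem:stab}, a mean-zero $D(O)$ is a gradient exactly when $\Pi_Q(D-\psi_Q)=0$. Thus $D^*$ is the least-norm solution of this equation.

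Split the sample into a fixed number of folds of comparable size. For each fold, compute an estimator $\widehat Q\in\mathcal M$ from the other folds. Let $\widehat D$ solve the convex program
\begin{equation}\label{eq:program}
\text{minimize }\ \E_{\widehat Q}\{D(O)^2\}\quad\text{subject to}\quad\|\Pi_{\widehat Q}(D-\psi_{\widehat Q})\|_{L^2(\widehat Q)}\le n^{-1/4},
\end{equation}
with $\widehat D=0$ if the program is infeasible. Minimizing a norm subject to an approximate equation is the residual method for ill-posed problems \citep{morozov1984}, and a similar program is used for debiasing by \citet{javanmard2014}. With $j(i)$ the fold of observation $i$, set
\[
\widehat\theta=\frac1n\sum_{i=1}^n\{\theta(\widehat Q_{j(i)})+\widehat D_{j(i)}(O_i)\},\qquad
\widehat\sigma^2=\frac1n\sum_{i=1}^n\widehat D_{j(i)}(O_i)^2.
\]

\begin{theorem}[Efficient estimation]\label{thm:est}
Suppose that $\theta$ is pathwise differentiable at a compatible law $Q$, and that $\|d\widehat Q/dQ-1\|_\infty=o_p(n^{-1/4})$ in each fold. Then
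\[
\widehat\theta-\theta(Q)=\frac1n\sum_{i=1}^nD^*(O_i)+o_p(n^{-1/2}),\qquad \widehat\sigma^2=\E(D^{*2})+o_p(1).
\]
\end{theorem}

The theorem needs no smoothness or source condition on $D^*$ and no rate for the adjoint solutions. If $\theta$ is identified, then $\theta(Q)$ is the causal mean whichever compatible law $\widehat Q$ approaches. The expansions for different $t$ give joint normality across outcome times.

\section{Causal effects under observed-history adjustment}

If $R_s\equiv1$ at some known times, set $\gamma_s=0$ at those times and delete the corresponding conditions, operators and bridge terms. All the proofs of Theorems~\ref{thm:fiber}--\ref{thm:est} are unchanged.

The observed-history model of \citet[Section 3]{diaz2026}, with data through time $t+1$ and the exclusion imposed at that time, is of this kind. Take $N=t+1$ and $k=\infty$, regard $L_s$ as an always observed covariate for $s\le t$, and let $V_N=(F_t,C_{t+1})$. The later record is empty and $\kappa_N=1$, so $T_N^\star$ and $\phi_N$ are the adjoint and the loading of that section. Under our positivity condition, its Assumption 7 is therefore necessary for pathwise differentiability, as in the one-period result of \citet{li2023mean}. The formula in its Theorem 3, evaluated at the true bridge, gives all gradients as the adjoint solution varies, and Theorem~\ref{thm:est} gives an efficient estimator.

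\section{Nuisance-function estimation}\label{sec:nuis}

An estimator $\widehat Q$ can be assembled from a solution of the conditional moment restriction \eqref{eq:bridge} and estimates of the complete-case kernels. With continuous covariates, \eqref{eq:bridge} is in general ill-posed, and the rate in Theorem~\ref{thm:est} is an assumption. For finite state spaces we can always achieve it.

In that case, let $\widehat g_s$ be the empirical treatment frequencies given $J_s=1$ and $F_s^{(k)}$. Write \eqref{eq:bridge} as $\mathsf M_s\gamma_s=\mathsf b_s$, where
\begin{align*}
\mathsf M_s(x,w;v)&=\E\{J_s\kappa_s\one(X_s=x,W_s=w,V_s=v)\},\\
\mathsf b_s(x,w)&=P(J_{s-1}=1,R_s=0,X_s=x,W_s=w).
\end{align*}
Estimate these by sample means, using $\widehat g_s$ in $\kappa_s$ and keeping the values $v$ seen with $J_s=1$. Set
\[
\widehat\gamma_s=\arg\min_{\gamma>0}\big\{|\widehat{\mathsf M}_s\gamma-\widehat{\mathsf b}_s|^2+n^{-1/2}\Phi(\gamma)\big\},\qquad \Phi(\gamma)=\sum_v\{\gamma(v)+1/\gamma(v)\}.
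\]
Finally, put $\widehat\pi_s=1/(1+\widehat\gamma_s)$, and let $\widehat p_s(c\mid x)$ be proportional to $1+\widehat\gamma_s$ times the number of observations with $J_s=1$, $X_s^{(k)}=x$ and $C_s=c$. Here $\widehat\gamma_1=0$.

\begin{proposition}[Finite state spaces]\label{prop:finite}
If all variables take finitely many values, there is a compatible law $Q^\dagger$ with $\|d\widehat Q/dQ^\dagger-1\|_\infty=O_p(n^{-1/2})$. Consequently, at every $P$ where $\theta$ is identified, $\widehat\theta$ is root-$n$ consistent, asymptotically normal and efficient at $Q^\dagger$. In the unrestricted model with $t<\tau$ and $T_2,\ldots,T_\tau$ injective, it is efficient at every compatible law.
\end{proposition}

\section{Conclusion}

In the full-history model, the equations \eqref{eq:bridge} contain everything the observed law says about the missed covariates. They determine when a policy effect is identified and when it has a finite efficiency bound. Generically, one period of follow-up after the outcome is enough for identification, with no exclusion of treatment from the visit process.

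These results rely on the assumption that visits have no direct effect, and they make more use of it than the earlier formulas do. We have not found necessary conditions for the case where a visit always changes the treatment. With continuous covariates, Proposition~\ref{prop:generic} gives generic identification but not generic pathwise differentiability, and we have not determined the weakest conditions for root-$n$ estimation.

\appendix

\section{Proofs of the identification results}

Throughout the appendices, $Q$ is a compatible law and $\|\cdot\|$ is the $L^2(Q)$ norm. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\eta$, $N$ and $\|h\|_\infty$.

\subsection{Auxiliary results}

Let $\mathcal G_s=\sigma(O,C_1,\ldots,C_{s-1})$. These $\sigma$-fields increase from $\mathcal G_2=\sigma(O)$ to $\mathcal G_{N+1}=\sigma(Z)$.

\begin{lemma}[Exchanging a missed visit]\label{lem:switch}
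Let $s\ge2$ and $\gamma=\gamma^Q$.
\begin{enumerate}
\item[(a)] If $\xi$ is a bounded or nonnegative function of $(\bar C_N,\bar A_N,(R_j)_{j\ne s})$, then
\[
\E\{(1-R_s)\xi\}=\E(R_s\kappa_s\gamma_s\xi).
\]
\item[(b)] For bounded $b(V_s)$,
\[
\E\{(1-R_s)b/\gamma_s\mid\mathcal G_s\}=(1-R_s)\,T_sb/T_s\gamma_s,
\]
and the norm of this variable is $\lesssim\|T_sb\|_{L^2(\mu_s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $(\bar R_s,F_s,A_s)$, the law of the later variables depends only on $(F_s,A_s)$. Hence $\E(\xi\mid\bar R_s,F_s,A_s)=\xi'(\bar R_{s-1},F_s,A_s)$ for some $\xi'$. Both sides of the identity equal $\E\{(1-\pi_s)\xi'(\bar R_{s-1},F_s,\alpha_s)\}$.

(b) Applying (a) at times $2,\ldots,s-1$ gives, for $\xi\ge0$ not involving $\bar R_{s-1}$,
\begin{equation}\label{eq:equiv}
\E(\xi)=\E\Big\{J_{s-1}\xi\prod_{j=2}^{s-1}(1+\kappa_j\gamma_j)\Big\}\lesssim\E(J_{s-1}\xi).
\end{equation}
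In particular $Q(J_{s-1}=1\mid X_s)>0$ almost surely, and the laws of $F_s$ under $Q$ and $\mu_s$ are equivalent.

By Assumption~\ref{ass:model}, $\bar R_{s-1}$ is independent of $(C_s,R_s,A_s,W_s)$ given $X_s$. This remains true under the measure $R_s\kappa_s\,dQ$. Under that measure, the conditional mean of $b$ given $(\bar R_{s-1},X_s,W_s)$ can therefore be computed on $\{J_{s-1}=1\}$, where it is $T_sb$.

On $\{R_s=0\}$, a bounded $\mathcal G_s$-measurable variable has the form $u(\bar R_{s-1},X_s,W_s)$. Using (a) twice,
\[
\E\{(1-R_s)ub/\gamma_s\}=\E(R_s\kappa_su\,T_sb)=\E(R_s\kappa_s\gamma_su\,T_sb/T_s\gamma_s)=\E\{(1-R_s)u\,T_sb/T_s\gamma_s\}.
\]
This proves the formula. The norm bound follows from \eqref{eq:equiv}, part (a) and the bounds on $\gamma_s$.
\end{proof}

\begin{lemma}[Changing one bridge]\label{lem:affine}
We have $\theta(Q)=\Theta(\gamma^Q)$. For any bounded $\gamma$, we have $\Theta(\gamma)=\E(q_1)$, and adding a bounded $b(V_s)$ to $\gamma_s$ changes $\Theta$ by
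\[
\E(\Omega_{s-1}R_s\nu_sb)=\int\phi_s^\gamma b\,d\mu_s.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:target}, the identity $\pi_sg_s^1+(1-\pi_s)g_s^0=\pi_s(\omega_s^1+\gamma_s^Q\omega_s^0)g_s$, and $\pi_{t+1}(1+\gamma_{t+1}^Q)=1$. By a change of measure,
\begin{equation}\label{eq:change}
\E(q_s\mid J_s=1,F_s)=\E\{(\omega_s^1+\gamma_s\omega_s^0)m_s\mid J_s=1,F_s\}.
\end{equation}
Hence $\E(\Omega_{s-1}q_s)=\E(\Omega_sm_s)=\E(\Omega_sq_{s+1})$ for $s\le t$, so $\Theta(\gamma)=\E(\Omega_{s-1}q_s)$ for every $s\le t+1$. None of $\Omega_{s-1}$, $m_s$ and $\nu_s$ involves $\gamma_s$, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fiber}}

Equation \eqref{eq:bridge} says that $\int\gamma_su\,d\mu_s=\E\{J_{s-1}(1-R_s)u\}$ for all bounded $u(X_s,W_s)$. Lemma~\ref{lem:switch}(a) with $\xi=J_{s-1}u$ shows that $\gamma^Q\in\Gamma$. It follows that \eqref{eq:bridge} is equivalent to $T_s(\gamma_s-\gamma_s^Q)=0$.

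\emph{Injectivity.} For a visit pattern $r$ and a bounded $\xi(\bar C_N,\bar A_N)$, apply Lemma~\ref{lem:switch}(a) at each missed time:
\[
\E_Q\{\one(\bar R_N=r)\xi\}=\E_P\Big(J_N\xi\prod_{s:r_s=0}\kappa_s\gamma_s^Q\Big).
\]
Thus $P$ and $\gamma^Q$ determine $Q$.

\emph{Surjectivity.} Given $\gamma\in\Gamma$, put
\[
\ell_s=1+(1-R_s)\frac{\gamma_s-\gamma_s^Q}{\gamma_s^Q},\qquad dQ'=\prod_{s=2}^N\ell_s\,dQ.
\]
Each $\ell_s$ is $\mathcal G_{s+1}$-measurable and bounded away from zero and infinity. By Lemma~\ref{lem:switch}(b), $\E(\ell_s\mid\mathcal G_s)=1$. Conditioning successively on $\mathcal G_N,\ldots,\mathcal G_2$ gives $\E(\prod_s\ell_s\mid O)=1$. Hence $Q'$ is a probability law that induces $P$.

Since $(\bar R_{s-1},X_s)$ is $\mathcal G_s$-measurable, we also have $\E(\ell_s\mid\bar R_{s-1},X_s)=1$. So the law of $(C_s,R_s,A_s)$ given the past under $Q'$ is $\ell_s$ times that under $Q$. Explicitly,
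\[
p_s'=\pi_s(1+\gamma_s)p_s,\qquad \pi_s'=1/(1+\gamma_s),\qquad g_s'=g_s.
\]
Because $V_s$ is a subvector of $(X_s^{(k)},C_s)$, these kernels satisfy Assumption~\ref{ass:model}. They also satisfy Assumption~\ref{ass:pos}, and $\gamma^{Q'}=\gamma$. Lemma~\ref{lem:affine} gives the formula for $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm:id}}

Let $\mathcal N_s$ be the space of bounded $b(V_s)$ with $T_sb=0$. It is the annihilator of $\Range(T_s^\star)$ in the duality between integrable and bounded functions of $V_s$. By the Hahn--Banach theorem, \eqref{eq:closure} is equivalent to
\begin{equation}\label{eq:orth}
\int\phi_s^\gamma b\,d\mu_s=0\quad\text{for all }b\in\mathcal N_s.
\end{equation}
Suppose this holds throughout $\Gamma$. Any two points of $\Gamma$ are joined by changing one coordinate at a time, each time by an element of $\mathcal N_s$. By Lemma~\ref{lem:affine}, $\Theta$ is constant on $\Gamma$, so $\theta$ is identified.

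Conversely, suppose \eqref{eq:orth} fails for some $\gamma$, $s$ and $b$. For small $\varepsilon\ne0$ we have $\gamma_s+\varepsilon b\in\Gamma_s$, and this replacement changes $\Theta$. Theorem~\ref{thm:fiber} then gives two compatible laws with different values of $\theta$.

Finally, take the unrestricted model, suppose \eqref{eq:orth} holds at $\gamma$, and let $\gamma'\in\Gamma$. Replace $\gamma_s$ by $\gamma_s'$ in the order $s=2,3,\ldots$. Step $s\le t+1$ changes $\Theta$ by $\E\{\Omega_{s-1}'R_s\nu_s(\gamma_s'-\gamma_s)\}$, where $\Omega'$ is built from $\gamma'$ and $\nu$ from $\gamma$. The ratios $\gamma_j'/\gamma_j$ are bounded, so $\Omega_{s-1}'=w(X_s)\Omega_{s-1}$ for a bounded $w$. Since $V_s=F_s$, the function $w(\gamma_s'-\gamma_s)$ belongs to $\mathcal N_s$. The change is therefore zero by \eqref{eq:orth}. \qed

\subsection{Proof of Proposition~\ref{prop:generic}}

\emph{Injectivity.} Fix $2\le s\le\tau$. For bounded $v$, put
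\[
(Kv)(F_s)=\int v(c)\,\pi_{s+1}(F_s,\alpha_s,c)\,p_{s+1}(dc\mid F_s,\alpha_s).
\]
If $b\in\mathcal N_s$, testing against $u=w(X_s)R_{s+1}v(C_{s+1})$ gives
\begin{equation}\label{eq:test}
\E(J_s\,b\,w\,Kv)=0\quad\text{for all bounded }w,v.
\end{equation}
In case (a), $K$ is an $M\times M$ matrix for each value of $X_s$. Its determinant is a polynomial in $p_{s+1}$, and is nonzero at the kernel that sets $C_{s+1}=C_s$. It is thus nonzero almost everywhere, and then $b=0$.

In case (b), let $r_n$ be the Rademacher functions of the first coordinate. Both $r_n$ and $r_{n+a}r_{n+a'}$, for $a\ne a'$, tend weakly to zero. The space of kernels is complete. Kernels with values in a compact subinterval of $(1/M,M)$ are dense in it, by mixing with the uniform density, so we need only perturb those.

Fix a continuous $e$ on $[0,1]^d$ and $\delta>0$. The set of kernels for which $\|Kv-e(C_s)\|_1<\delta$ for some bounded $v$ is open, the norm being taken in Lebesgue times counting measure. To see that it is dense, add
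\[
\varepsilon\,e(c_s)\,r_n(c)\Big/\int\pi_{s+1}(x_{s+1},c')\,dc'
\]
to $p_{s+1}(c\mid x_{s+1})$, and take $v=r_n/\varepsilon$. The new value of $Kv$ is $e(C_s)+\varepsilon^{-1}Kr_n$, with the old $K$. For fixed small $\varepsilon$ it tends to $e(C_s)$ in $L^1$.

Intersect these sets over a countable dense family of $e$ and over rational $\delta$. By Baire's theorem the result is a dense $G_\delta$. On it, \eqref{eq:test} gives $\E\{J_sb\,w\,e(C_s)\}=0$ for all $w$ and $e$, because $F_s$ has a bounded density. Hence $b=0$. In both cases $\Gamma_2,\ldots,\Gamma_\tau$ are singletons, and $\theta$ is identified since $t+1\le\tau$.

\emph{Failure of the earlier condition.} We may assume that all covariate densities are positive. The set $\mathcal F$ of histories $f_t$ reachable under the policy then has positive measure and does not depend on the $p_s$. For $f\in\mathcal F$, write $p_a=p_{t+1}(\cdot\mid f,a)$ and $w_a=(g_t^1+\gamma_t^Qg_t^0)(\{a\}\mid f)$. At the last step and the true bridges, the earlier condition requires a $\lambda$ with
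\[
\sum_a\lambda(f,a)\,g_t(\{a\}\mid f)\,p_a=\Omega_{t-1}(f)\,h\sum_aw_ap_a.
\]
Since $\Omega_{t-1}(f)>0$, the Gram determinant $\Delta(f)$ of $h\sum_aw_ap_a$ and the $p_a$ must vanish for almost every $f\in\mathcal F$.

In case (a), $\Delta(f)$ is a polynomial. Choose $a_0$ with $w_{a_0}>0$ and $c,c'$ with $h(c)\ne h(c')$. Let $p_{a_0}$ be uniform on $\{c,c'\}$, and let the other $p_a$ be point masses at distinct remaining values. There $\Delta(f)>0$, so $\Delta(f)>0$ for almost every kernel.

In case (b), the condition $\int_{\mathcal F}\Delta>0$ is open. Label the treatments by integers and replace $p_a$ by $p_a+\varepsilon r_{n+a}$. As $n\to\infty$, the Gram form at coefficients $(x_*,(x_a)_a)$ converges to its unperturbed value plus
\[
\varepsilon^2\sum_a\int(x_*w_ah+x_a)^2\,dc.
\]
This form is positive definite, because $h$ is not constant and some $w_a$ is positive. By Fatou's lemma $\int_{\mathcal F}\Delta>0$ for large $n$, so the condition is also dense. \qed

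\subsection{Proof of Theorem~\ref{thm:bounds}}

The set $\Gamma$ is convex and $\Theta$ is polynomial along segments, so $\Theta(\Gamma)$ is an interval. Every segment in $\Gamma_s$ extends slightly beyond its endpoints within $\Gamma_s$, and $\Theta$ is affine in $\gamma_s$. So if $\gamma$ is a maximizer, it remains one after any change of a single coordinate within $\Gamma_s$. Repeating this shows that $\Theta$ is constant. The same holds for minimizers, which proves the first claim.

For (b), put $H_s(z;\gamma)=\E\{(\omega_s^1+z\omega_s^0)m_s\mid J_s=1,F_s\}$. It involves only $\gamma_{s+1},\ldots,\gamma_{t+1}$. We have $H_{t+1}(z;\gamma)=(1+z)Y$ and $\Theta(\gamma)=\E\{H_1(0;\gamma)\}$. By \eqref{eq:change},
\[
H_s(z;\gamma)=\E\{(\omega_s^1+z\omega_s^0)R_{s+1}H_{s+1}(\gamma_{s+1};\gamma)\mid J_s=1,F_s\}.
\]
The weights are nonnegative, so backward induction gives $H_s(z;\gamma)\le U_s(z)$. It also gives $|U_s(z)|\le(1+z)\|h\|_\infty$, because \eqref{eq:bridge} implies $\E\{R_{s+1}(1+\gamma_{s+1})\mid J_s=1,X_{s+1}\}=1$.

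We show by backward induction that $U_s(z)$ is an $L^1$ limit of functions $H_s(z;\gamma)$ with $\gamma\in\Gamma$. Let $\gamma',\gamma''\in\Gamma_{s+1}$ and $E\in\sigma(F_s)$. Then $\gamma'\one_E+\gamma''\one_{E^c}\in\Gamma_{s+1}$, since $F_s$ is part of both $V_{s+1}$ and $X_{s+1}$. From the definition,
\[
U_{s+1}(\gamma'\one_E+\gamma''\one_{E^c})=U_{s+1}(\gamma')\one_E+U_{s+1}(\gamma'')\one_{E^c}.
\]
The family whose essential supremum defines $U_s(z)$ is therefore closed under pairwise maxima. It contains a sequence increasing to $U_s(z)$, so some $\gamma_{s+1}$ approximates $U_s(z)$ in $L^1$ as closely as we wish. Fix that $\gamma_{s+1}$, and use the induction hypothesis to choose later coordinates for which $H_{s+1}(\gamma_{s+1};\gamma)$ approximates $U_{s+1}(\gamma_{s+1})$. This completes the induction and proves (b).

For (a), use the same argument with $m_s$ and $m_s^+$ in place of $H_s$ and $U_s$. Now $V_{s+1}$ contains $X_{s+1}$, so solutions can be pasted on any event in $\sigma(F_s,A_s)$. \qed

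\section{Proofs of the estimation results}

\subsection{Proof of Proposition~\ref{prop:rem}}

Put $m_0=\theta(Q)$ and $\delta_s=\widehat m_s-m_s$, with $\delta_{t+1}=0$. Rearranging gives
\[
\widehat q_1-\theta(Q)+\sum_{s=1}^t\widehat\Omega_s(\widehat q_{s+1}-\widehat m_s)=\sum_{s=1}^{t+1}\widehat\Omega_{s-1}(\widehat q_s-m_{s-1})-\sum_{s=1}^t\widehat\Omega_s\delta_s.
\]
By the change of measure in \eqref{eq:change},
\[
\E\{\widehat\Omega_{s-1}(\widehat q_s-m_{s-1})\}=\E\big[\widehat\Omega_{s-1}R_s\{(\omega_s^1+\widehat\gamma_s\omega_s^0)\delta_s+(\widehat\gamma_s-\gamma_s)\nu_s\}\big].
\]
These two displays give the first sum in the proposition and the terms containing $\nu_s$.

For the bridge terms, Lemma~\ref{lem:switch}(a) gives $\E\{J_{s-1}(1-R_s)u_s\}=\E(J_s\gamma_su_s^\circ)$. Also $\widehat\kappa_s$ vanishes unless $A_s=\alpha_s$, and $\E(\kappa_s\mid J_s=1,F_s)=1$. Hence
\[
\E\big[J_s\widehat\gamma_s\{\widehat\kappa_s(u_s-\widetilde u_s)+\widetilde u_s\}\big]=\E\big[J_s\widehat\gamma_s\{(\widehat\kappa_s-\kappa_s)(u_s^\circ-\widetilde u_s)+u_s^\circ\}\big].
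\]
Subtracting gives the remaining terms. \qed

\subsection{Perturbations of the full-data law}

Let $\mathcal T_Q$ be the sum over $j$ of the spaces $\{e(Z_j,\pa_j)\in L^2(Q):\E(e\mid\pa_j)=0\}$. By Assumption~\ref{ass:model}, the law of $Z_j$ given its predecessors depends only on $\pa_j$. The spaces are therefore mutually orthogonal, and $\Pi_Q$ is the orthogonal projection on $\mathcal T_Q$.

\begin{lemma}[Stability]\label{lem:stab}
Let $Q,Q'\in\mathcal M$ with $\delta=\|dQ'/dQ-1\|_\infty\le1/8$.
\begin{enumerate}
\item[(a)] Uniformly, $dQ'/dQ=1+S+O(\delta^2)$ for some $S\in\mathcal T_Q$ with $\|S\|_\infty\lesssim\delta$.
\item[(b)] For every $\sigma$-field $\mathcal A$, $|\E_{Q'}(\xi\mid\mathcal A)-\E_Q(\xi\mid\mathcal A)|\le4\delta\,\E_Q(|\xi|\mid\mathcal A)$. In particular, $\|(\Pi_{Q'}-\Pi_Q)\xi\|\lesssim\delta\|\xi\|$.
\item[(c)] The versions of $\gamma_s,\kappa_s,\omega_s^r,m_s,\nu_s$ and $\psi$ under the two laws differ by $O(\delta)$ uniformly.
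\item[(d)] $\theta(Q')-\theta(Q)=\E_{Q'}(\psi_Q)+O(\delta^2)$.
\end{enumerate}
Consequently, a mean-zero $D\in L^2(P)$ is a gradient if and only if $\Pi_Q(D-\psi_Q)=0$.
\end{lemma}

\begin{proof}
Write $\Lambda=dQ'/dQ$. Both laws factorize, so $\Lambda=\prod_j(1+e_j)$, where $1+e_j=\E(\Lambda\mid Z_j,\pa_j)/\E(\Lambda\mid\pa_j)$. Here $|e_j|\le4\delta$ and $\E(e_j\mid\pa_j)=0$. Taking $S=\sum_je_j$ proves (a).

Part (b) follows from $\E_{Q'}(\xi\mid\mathcal A)=\E(\Lambda\xi\mid\mathcal A)/\E(\Lambda\mid\mathcal A)$.

The bound on $e_j$ shows that $\pi_s$, $1-\pi_s$ and $g_s$ change by factors $1+O(\delta)$. The same is then true of the image $g_s^1$. This proves (c) for $\gamma_s$, $\kappa_s$ and $\omega_s^r$. The rest of (c) follows by backward induction using (b).

For (d), apply Proposition~\ref{prop:rem} under $Q'$, with the functions of $Q$ as working functions and $u_s=\widetilde u_s=0$. With primes denoting the functions of $Q'$,
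\[
\E_{Q'}(D^{\mathrm{seq}})+\theta(Q)-\theta(Q')=\sum_{s=2}^{t+1}\E_{Q'}\{\Omega_{s-1}R_s(\gamma_s-\gamma_s')\nu_s'\}+O(\delta^2).
\]
The remaining terms of $\psi_Q$ have $Q'$-means $\E_{Q'}\{\Omega_{s-1}R_s(\gamma_s'-\gamma_s)\nu_s\}$. Adding them leaves $O(\delta^2)$.

By (a), every score lies in $\mathcal T_Q$. Conversely, a bounded $S\in\mathcal T_Q$ has bounded components $S_j$, and $\prod_j(1+\varepsilon S_j)\,dQ$ is a submodel with score $S$. Such $S$ are dense in $\mathcal T_Q$. By (d), $\E(\psi_Q)=0$ and the derivative of $\theta$ along a submodel is $\E(\psi_QS)$. This proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diff}}\label{app:diff}

\emph{Sufficiency.} Let the $\lambda_s\in L^2(\mu_s)$ be arbitrary. By Lemma~\ref{lem:switch}(a), $D_\lambda\in L^2(P)$, and by Proposition~\ref{prop:rem} it has mean zero. Apply that proposition under $Q_\varepsilon$, with the functions of $Q$ as working functions. Lemma~\ref{lem:stab}(b) and (c) give
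\begin{equation}\label{eq:path}
\E_{Q_\varepsilon}(D_\lambda)-\{\theta(Q_\varepsilon)-\theta(Q)\}=\sum_{s=2}^N\int(\gamma_s^Q-\gamma_s^{Q_\varepsilon})(\phi_s-T_s^\star\lambda_s)\,d\mu_s+O(\varepsilon^2),
\end{equation}
where the constant also depends on $\lambda$ and on the path. Under \eqref{eq:adjoint} the sum vanishes, so $D_\lambda$ is a gradient.

This argument and the sufficiency argument for Theorem~\ref{thm:id} use Assumption~\ref{ass:pos}(iii) at time $s$ only to bound $\kappa_s$ and to obtain $\E\{J_{s-1}(1-R_s)u\}=\E(J_s\kappa_s\gamma_su)$. For $u=u(X_s)$, this identity holds with $\kappa_s=1$ by the definition of $\gamma_s$. This proves the extension stated after the theorem.

\emph{Necessity.} Let $D$ be a gradient. Fix $2\le s\le t+1$ and a bounded $b(V_s)$, and put $c=\E(\pi_sb\mid X_s)$. The path
\[
\frac{dQ_\varepsilon}{dQ}=\frac{1+\varepsilon(1-R_s)b/\gamma_s}{1+\varepsilon c}
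\]
changes $\gamma_s$ to $\gamma_s+\varepsilon b$ and $p_s$ to $p_s(1+\varepsilon\pi_sb)/(1+\varepsilon c)$, and leaves the other kernels fixed. Since $c$ is a function of $X_s^{(k)}$, it is a submodel. Its score is $(1-R_s)b/\gamma_s-c$.

On $\{J_{t+1}=1\}$ the likelihood ratio is $1/(1+\varepsilon c)$. By Lemma~\ref{lem:affine}, the derivative of $\theta$ is $\int\phi_sb\,d\mu_s-\E(c\,\Omega_{t+1}Y)$. Let $\xi=\E\{(1-R_s)b/\gamma_s\mid\mathcal G_s\}$, so that $c=\E(\xi\mid X_s)$. As $D$ is $\mathcal G_s$-measurable,
\[
\int\phi_sb\,d\mu_s=\E\{D(\xi-c)\}+\E(c\,\Omega_{t+1}Y).
\]
Lemma~\ref{lem:switch}(b) now gives
\[
\Big|\int\phi_sb\,d\mu_s\Big|\lesssim(1+\|D\|)\,\|T_sb\|_{L^2(\mu_s)}.
\]
Thus $T_sb\mapsto\int\phi_sb\,d\mu_s$ is a well-defined bounded linear functional. By the Riesz theorem it equals $\int\lambda_sT_sb\,d\mu_s$ for some $\lambda_s(X_s,W_s)\in L^2(\mu_s)$. Since $b$ is arbitrary, $T_s^\star\lambda_s=\phi_s$. For $s>t+1$ we have $\phi_s=0$, so \eqref{eq:adjoint} is solvable at those times too.

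\emph{All gradients.} Let $k=\infty$ and let $D$ be a gradient. On the event $E_s=\{J_{s-1}=1,R_s=0\}$, the record $O$ is a function of $(X_s,W_s)$. There $D_s^{\mathrm{br}}(\lambda_s)=\lambda_s$, and $D_j^{\mathrm{br}}(\lambda_j)=0$ for $j>s$. Define, successively for $s=2,\ldots,N$,
\[
\lambda_s=D-D^{\mathrm{seq}}-\sum_{2\le j<s}D_j^{\mathrm{br}}(\lambda_j)\quad\text{on }E_s.
\]
By Lemma~\ref{lem:switch}(a), this determines an element of $L^2(\mu_s)$. It is the only choice for which $\Delta=D-D_\lambda$ vanishes on $\{J_N=0\}$.

We claim that $\Delta=0$. Submodels that vary only $p_s$ or $g_s$ leave $\gamma$ fixed. By \eqref{eq:path}, $\Delta$ is orthogonal to their scores. Write $\E(\Delta\mid\bar R_s,F_s,A_s)=J_s\xi_s(F_s,A_s)$, and let $\xi_0=\E(\Delta)=0$. Orthogonality to $R_s(\xi_s-\int\xi_s\,dg_s)$ shows that $\xi_s$ does not depend on $A_s$. Then $\xi_{s-1}=\int\pi_s\xi_s\,dp_s$, and orthogonality to $\pi_s\xi_s-\xi_{s-1}$ shows that $\pi_s\xi_s=\xi_{s-1}$. Both test functions are square-integrable by \eqref{eq:equiv}, and they lie in the closures of the respective score spaces because $k=\infty$. By induction $\xi_N=0$, which proves the claim.

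Hence $D_\lambda$ is a gradient. Applying \eqref{eq:path} to the paths in the necessity argument, now for every $2\le s\le N$, gives \eqref{eq:adjoint}. Finally, the mean-zero functions orthogonal to the tangent space are the gradients of the parameter with $h=0$. This gives the last statement. \qed

\subsection{Proof of Theorem~\ref{thm:est}}

Fix a fold and condition on its training data. Let $\delta_n=\|d\widehat Q/dQ-1\|_\infty$. Since $\Pi_Q(D^*-\psi_Q)=0$, Lemma~\ref{lem:stab} gives
\[
\|\Pi_{\widehat Q}(D^*-\psi_{\widehat Q})\|_{L^2(\widehat Q)}=O_p(\delta_n)=o_p(n^{-1/4}).
\]
So $D^*$ is feasible in \eqref{eq:program} with probability tending to one, and we work on that event. The feasible set is closed and convex, so the minimizer exists and is unique. It satisfies $\|\widehat D\|\le\|D^*\|+o_p(1)$. It has $\widehat Q$-mean zero, because $\Pi_{\widehat Q}$ annihilates constants.

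\emph{Consistency.} The constraint and Lemma~\ref{lem:stab} give
\[
\|\Pi_Q(\widehat D-D^*)\|=\|\Pi_Q(\widehat D-\psi_Q)\|=O_p(n^{-1/4}).
\]
Hence $\E\{(\widehat D-D^*)\E(S\mid O)\}=o_p(1)$ for each score $S$. The function $D^*$ is a limit of functions $\E(S\mid O)$, and $\|\widehat D\|=O_p(1)$. Therefore $\E\{(\widehat D-D^*)D^*\}=o_p(1)$, and
\[
\|\widehat D-D^*\|^2=\|\widehat D\|^2-\|D^*\|^2-2\E\{(\widehat D-D^*)D^*\}\le o_p(1).
\]

\emph{Bias.} Apply Lemma~\ref{lem:stab} with $\widehat Q$ as the base law. Its positivity constant is bounded below when $\delta_n$ is small. We get $dQ/d\widehat Q=1+S+O(\delta_n^2)$, with $S\in\mathcal T_{\widehat Q}$ and $\|S\|_\infty\lesssim\delta_n$. Both $\widehat D$ and $\psi_{\widehat Q}$ have $\widehat Q$-mean zero, so
\begin{align*}
\theta(\widehat Q)+\E_Q(\widehat D)-\theta(Q)&=\E_Q(\widehat D-\psi_{\widehat Q})+O(\delta_n^2)\\
&=\E_{\widehat Q}\{S\,\Pi_{\widehat Q}(\widehat D-\psi_{\widehat Q})\}+O_p(\delta_n^2)
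=O_p(n^{-1/4}\delta_n+\delta_n^2).
\end{align*}
This is $o_p(n^{-1/2})$.

By Chebyshev's inequality given the training data, the centered fold average of $\widehat D-D^*$ is $o_p(n^{-1/2})$. Summing over folds gives the expansion. By Markov's inequality, the fold average of $(\widehat D-D^*)^2$ is $o_p(1)$, which gives the claim about $\widehat\sigma^2$. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}

With probability tending to one, the empirical support equals the support of $P$. Fix $s$ and drop the subscript. The errors in $\widehat{\mathsf M}$ and $\widehat{\mathsf b}$ are $O_p(n^{-1/2})$. The function $\Phi$ is strictly convex and has compact sublevel sets in the open positive orthant. It therefore has a unique minimizer $\gamma^\dagger$ on $\Gamma_s$, and $\nabla\Phi(\gamma^\dagger)=\mathsf M^\top w$ for some $w$.

Put $\Delta=\widehat\gamma-\gamma^\dagger$ and $r=\widehat{\mathsf M}\widehat\gamma-\widehat{\mathsf b}$. Comparing the objective at $\widehat\gamma$ and at $\gamma^\dagger$ gives
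\[
|r|^2+n^{-1/2}\{\Phi(\widehat\gamma)-\Phi(\gamma^\dagger)\}\le O_p(n^{-1}).
\]
Thus $\widehat\gamma$ lies in a fixed sublevel set with probability tending to one, and $\mathsf M\Delta=r+O_p(n^{-1/2})$. By convexity, $\Phi(\widehat\gamma)-\Phi(\gamma^\dagger)\ge w^\top\mathsf M\Delta$. Substituting gives $|r|=O_p(n^{-1/2})$.

Write $\Delta=\Delta_0+\Delta_1$, with $\Delta_0$ in the null space of $\mathsf M$ and $\Delta_1$ orthogonal to it. Then $|\Delta_1|=O_p(n^{-1/2})$. The first-order condition is $\nabla\Phi(\widehat\gamma)=-2\sqrt n\,\widehat{\mathsf M}^\top r$, so
\[
\Delta_0^\top\{\nabla\Phi(\widehat\gamma)-\nabla\Phi(\gamma^\dagger)\}=-2\sqrt n\,r^\top(\widehat{\mathsf M}-\mathsf M)\Delta_0=O_p(n^{-1/2})|\Delta|.
\]
The same bound holds with $\Delta_1$ in place of $\Delta_0$, because $\nabla\Phi$ is Lipschitz on the sublevel set. Strong convexity on that set yields $|\Delta|=O_p(n^{-1/2})$.

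Let $Q^\dagger$ be the compatible law that Theorem~\ref{thm:fiber} assigns to $(\gamma_2^\dagger,\ldots,\gamma_N^\dagger)$. Its kernels are the population versions of the formulas in Section~\ref{sec:nuis}, which proves the rate. If $\theta$ is identified, then \eqref{eq:closure} holds at $\gamma^\dagger$. Ranges are closed in finite dimensions, so Theorems~\ref{thm:diff} and~\ref{thm:est} apply at $Q^\dagger$.

For the last claim, two compatible laws can differ only through $\gamma_N$. By the proof of Theorem~\ref{thm:fiber}, they agree on $\mathcal G_N$. They have the same $\psi$ and the same scores before time $N$, and these are all $\mathcal G_N$-measurable. Under either law, the conditional means given $\mathcal G_N$ of the time-$N$ scores are exactly the functions of $(X_N,O_N)$ with mean zero given $X_N$. The two laws therefore have the same gradients, and so the same $D^*$. \qed

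\end{document}
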